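\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf A bottle in a freezer at large strains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
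We study the freezing of a compressible viscous substance in a rigid rectangular container without assuming that the deformation is small. The model couples the mass balance, a quasistatic momentum balance with shear viscosity, the full energy balance, and a differential inclusion for the phase. The specific heat, the viscosities, and the heat conductivity are constant. We prove that the three-dimensional problem has a unique global strong solution for data of any size: temperature and stress stay finite, and no vacuum forms. As a special case, we obtain global regularity for the Stokes--Fourier system of an ideal gas. The proof rests on a maximum principle and a monotonicity formula for the velocity potential.

\section{Introduction}

We consider a liquid which freezes in a closed container, and whose solid phase needs more room than the liquid one. Our aim is to decide whether compression, viscous heating, and phase change can produce infinite stresses, infinite temperatures, or cavities in finite time when large deformations are allowed. We show that they cannot, for slow three-dimensional motions with constant transport coefficients.

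Our starting point is the paper \cite{krs} by Krej\v c\'{\i}, Rocca, and Sprekels. Global well-posedness is proved there under the hypotheses that displacements are small and that the substance carries no shear stress. The momentum balance then reduces to an ODE, and a Moser iteration bounds the temperature. Gravity was added in \cite{krsg} and phase dependent coefficients in \cite{kr}, under the same two hypotheses. An Eulerian model, with a Darcy type law and an entropy balance in place of the energy balance, was studied in \cite{fr}.

Dropping both hypotheses leads to the equations of a compressible, viscous, heat conducting flow without inertia. In the barotropic case these are well understood, see \cite[Chapter 8]{lions} and \cite{bb,sz}. Much less is known about large solutions when the energy balance is included. For the equations with inertia, global regularity with constant coefficients is classical in one dimension \cite{ks}. The three-dimensional theory in \cite{fn} gives weak solutions, with radiation terms and temperature dependent coefficients. The recent strong solutions in \cite{ls} are two-dimensional, with a density dependent bulk viscosity and a conductivity growing as a power of the temperature. For viscoelastic solids, weak solutions at large strains are obtained in \cite{mr} with a second gradient regularization, and generalized solutions at small strains in \cite{wi}. We know of no large data regularity theorem for a three-dimensional compressible heat conducting flow with constant coefficients and no symmetry, even without inertia and phase change.

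There are two obstacles. First, shear heating is quadratic in the pressure and nonlocal, and the energy is supercritical for the natural scaling $\theta\mapsto k^2\theta(kx,k^2t)$ of the temperature. We find that the velocity potential $\psi$, which is scale invariant, obeys a maximum principle. Second, a bound for $\psi$ does not bound the density from below, and heat spreads arbitrarily fast through a dilute region. We use a monotonicity formula to show that the specific volume grows at most linearly in the number $j$ of scales passed on approach to a singular point. We then show that a singularity needs a dissipation of order $1/j$ at the $j$-th scale. The divergence of the harmonic series excludes it.

Several ideas are borrowed. Control of a supercritical density by its potential is used for reaction-diffusion systems in \cite{cgv}. A quadratic gain at maximum points of a nonlocal equation appears in \cite{cv}. The estimate of the specific volume through a potential goes back to \cite{ks}, and we use the splitting of potentials due to Hedberg \cite{he}.

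The model is derived in Section \ref{mode}. In Section \ref{equi} we compare its homogeneous equilibria with those of \cite{krs}. The main theorem is stated and proved in Section \ref{exiu}.

\section{The model}\label{mode}

The substance fills the box $\Omega=(0,l_1)\times(0,l_2)\times(0,l_3)$. The unknowns are the density $\vr>0$, the velocity $\bv$, the absolute temperature $\theta>0$, and the liquid fraction $\chi\in[0,1]$. Our assumptions are as follows.
\begin{itemize}
\item[\bf(A1)] Displacements may be large. We use Eulerian coordinates and write $D_t=\partial_t+\bv\cdot\nabla$.
\item[\bf(A2)] The elastic response may depend on the phase. The other material coefficients are constant.
\item[\bf(A3)] Inertia and gravity are negligible.
\item[\bf(A4)] Shear stresses are present and are of viscous origin.
\item[\bf(A5)] The walls are rigid and frictionless.
\end{itemize}
Let $c_0,\beta,\theta_c,\vr_0>0$ and $L_0\ge0$ be constants, and let $I$ be the indicator function of $[0,1]$. We take the specific free energy
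\begin{equation}\label{free}
f=c_0\theta\Big(1-\log\frac\theta{\theta_c}\Big)+\beta\theta\log\frac\vr{\vr_0}+\frac{w(\vr,\chi)}{\vr}+L_0\chi\Big(1-\frac\theta{\theta_c}\Big)+I(\chi).
\end{equation}
The pressure $p=\vr^2f_\vr$, the entropy $s=-f_\theta$, and the internal energy $e=f+\theta s$ are
\begin{gather*}
p=\beta\vr\theta+p_e(\vr,\chi),\qquad p_e:=\vr w_\vr-w,\\
s=c_0\log\frac\theta{\theta_c}-\beta\log\frac\vr{\vr_0}+\frac{L_0}{\theta_c}\chi,\qquad e=c_0\theta+\frac w\vr+L_0\chi.
\end{gather*}
This is a Mie--Gr\"uneisen equation of state. Of the elastic energy $w$ we require, for some constant $C_w$, that
\begin{equation}\label{hypw}
w\in C^2([0,\infty)\times[0,1]),\qquad w\ge0,\qquad -C_w\le p_e\le C_w(1+w).
\end{equation}
The choice $w=0$, $L_0=0$ gives the ideal gas. A large strain counterpart of the energy in \cite{krs}, with bulk modulus $\lambda>0$ and phase expansion coefficient $\alpha>0$, is
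\begin{equation}\label{exw}
w=\frac\lambda2(z-1)^2+\beta\vr_0\theta_c,\qquad z=\frac\vr{\vr_0}\big(1+\alpha(1-\chi)\big).
\end{equation}
Here $p_e=\frac\lambda2(z^2-1)-\beta\vr_0\theta_c$, so that \eqref{hypw} holds.

With the Kronecker tensor $\bde$, the stress is
\[
\bsi=\bS-p\bde,\qquad \bS=\mu(\nabla\bv+\nabla\bv^T)+(\nu-2\mu)\dive\bv\,\bde,\qquad \nu\ge\tfrac43\mu>0,
\]
so that $\bS:\nabla\bv\ge0$. The balances of mass, momentum, and energy and the phase relaxation law read, with constants $\kappa,\gamma>0$,
\begin{align}
\vr_t+\dive(\vr\bv)&=0,\label{s1}\\
\dive\bsi&=0,\label{s2}\\
c_0\vr D_t\theta-\kappa\Delta\theta&=\bS:\nabla\bv-\beta\vr\theta\dive\bv-(w_\chi+L_0\vr)D_t\chi,\label{s3}\\
-\gamma D_t\chi&\in w_\chi+L_0\vr(1-\theta/\theta_c)+\partial I(\chi).\label{s4}
\end{align}
Given a heat transfer coefficient $h\ge0$ and a freezer temperature $\theta_\Gamma>0$, both constant, we prescribe
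\begin{gather}
\bv\cdot\bn=0,\quad \bsi\bn\times\bn=0,\quad -\kappa\nabla\theta\cdot\bn=h(\theta-\theta_\Gamma)\quad\text{on }\partial\Omega,\label{bc}\\
(\vr,\theta,\chi)(\cdot,0)=(\vr^0,\theta^0,\chi^0).\label{ini}
\end{gather}
Both principles of thermodynamics hold, since \eqref{s1}--\eqref{s4} imply
\begin{align}
(\vr e)_t+\dive(\vr e\bv-\bsi\bv)&=\kappa\Delta\theta,\label{ene}\\
\theta\vr D_ts-\kappa\Delta\theta&=\bS:\nabla\bv+\gamma(D_t\chi)^2\ \ge\ 0.\label{ent}
\end{align}

\section{Equilibria}\label{equi}

Let $w$ be as in \eqref{exw}, let $L_0>0$, and let the mean density be $\vr_0$. A constant state $(\vr_0,\theta_\Gamma,\chi)$ with $\bv=0$ solves \eqref{s1}--\eqref{bc} if and only if
\[
\frac{\theta_\Gamma}{\theta_c}-1+d\,(1-\chi)\in\partial I(\chi),\qquad d=\frac{\alpha^2\lambda}{\vr_0L_0}.
\]
Thus $d$ is exactly the undercooling coefficient found in \cite{krs} for a rigid bottle. The homogeneous solid is an equilibrium for $\theta_\Gamma\le(1-d)\theta_c$. Its pressure is $\alpha\lambda(1+\alpha/2)+\beta\vr_0(\theta_\Gamma-\theta_c)$, with leading term $\alpha\lambda$ as in \cite{krs}.

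\section{Existence and uniqueness of solutions}\label{exiu}

We write $\Omega_T=\Omega\times(0,T)$ and denote by $|\cdot|_p$ the spatial $L^p$ norm. The space $W^{2,1}_6$ consists of the functions $\theta$ with $\theta,\theta_t,\nabla\theta,\nabla^2\theta\in L^6$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{hypw}. Let $\vr^0,\chi^0\in W^{1,\infty}(\Omega)$ and $\theta^0\in W^{5/3,6}(\Omega)$ satisfy $\min\vr^0>0$, $\min\theta^0>0$, $0\le\chi^0\le1$, and let $\theta^0$ satisfy the last condition in \eqref{bc}. Then \eqref{s1}--\eqref{ini} has a unique solution on $(0,\infty)$ such that $\vr,\theta>0$, $0\le\chi\le1$, and, for every $T>0$,
\begin{gather*}
\vr,\chi\in W^{1,\infty}(\Omega_T),\qquad \theta\in W^{2,1}_6(\Omega_T),\qquad \bv\in L^\infty(0,T;W^{2,6}(\Omega)),\\
\theta,\ 1/\theta,\ 1/\vr,\ \bsi\in L^\infty(\Omega_T).
\end{gather*}
\end{theorem}

\begin{remark}\rm
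There is no smallness condition on the data or on the material constants. The same proof applies to periodic boundary conditions, with $\bv$ of zero mean. The shape of $\Omega$ and the slip condition are used for a reflection argument. Curved, elastic, or no-slip walls are not covered, and we make no claim about bounds uniform in $T$.
\end{remark}

The proof is divided into seven subsections. We use the Calder\'on--Zygmund, Schauder, and maximal function estimates without further reference.

\subsection{Local solutions}

We extend $\vr,\theta,\chi$ by even reflections to the torus $\tor=\prod_i\real/2l_i\mathbb Z$, and reflect $\bv$ as a vector field. Functions on $\tor$ are also viewed as periodic functions on $\real^3$. A bar denotes the mean over $\tor$. The extension of $\bv$ has zero mean and solves $\mu\Delta\bv+(\nu-\mu)\nabla\dive\bv=\nabla p$. Hence \eqref{s2}, with its boundary conditions, is equivalent to
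\begin{equation}\label{pot}
\bv=-\nabla\psi,\qquad -\nu\Delta\psi=p-\bar p\quad\text{in }\tor.
\end{equation}
A \emph{trajectory} is a solution of $\dot X=\bv(X,t)$.

The unknown $(\theta-\theta_\Gamma)\exp\big(-\frac h\kappa\sum_ix_i(l_i-x_i)/l_i\big)$ satisfies a homogeneous Neumann condition and can be reflected in $W^{2,1}_6$. The $L^p$ theory \cite[Chapter IV]{lsu} therefore gives the following statement.

\medskip\noindent
{\bf(L)} Let $\vr$ be uniformly continuous and lie between two positive constants, let $\bv$ be bounded, and let $\theta^0$ be as in Theorem \ref{main}. Then \eqref{s3}, with a given right hand side in $L^6(\Omega_T)$ and with the conditions \eqref{bc}--\eqref{ini} for $\theta$, has a unique solution in $W^{2,1}_6(\Omega_T)$. The norms of $\theta$ in this space and in $C([0,T];W^{5/3,6})$, and a H\"older norm of $\nabla\theta$, are controlled by the listed data.

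\begin{lemma}\label{local}
The problem has a solution of the class in Theorem \ref{main} on an interval $(0,\tau)$, where $\tau$ depends only on the norms of the data and on $\min\vr^0$, $\min\theta^0$. Solutions of this class are unique.
\end{lemma}

\begin{proof}
Consider the continuous triples $(\hat\vr,\hat\theta,\hat\chi)$ on $\bar\Omega_\tau$ with $|\hat\vr-\vr^0|\le\frac12\min\vr^0$, $|\hat\theta-\theta^0|\le\frac12\min\theta^0$, $0\le\hat\chi\le1$, and with spatial Lipschitz constants exceeding those of the data by at most $1$. They form a closed convex set. Given such a triple, define $\bv$ by \eqref{pot}. Then $\nabla\bv$ is bounded and $\dive\bv$ is Lipschitz in $x$.

Along the trajectories we solve \eqref{s1} for $\vr$, and \eqref{s4} for $\chi$, with hats in the single-valued terms on the right. Since $\partial I$ is monotone, the spatial Lipschitz constants of $\vr,\chi$ increase by at most $C\tau$, and $\vr_t,\chi_t$ are bounded. We then find $\theta$ from (L), with hats on the right of \eqref{s3} except in $D_t\chi$. For small $\tau$, this defines a compact mapping of the set into itself. Each subproblem is uniquely solvable and stable under uniform convergence of the triple ($D_t\chi$ converges weakly-$*$), so the mapping is continuous. Schauder's theorem gives a solution.

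For two solutions, denote differences by the index $d$ and put $y=|\vr_d|_2+|\chi_d|_2$. By \eqref{pot}, $\|\bv_d\|_{W^{1,2}}\le C(y+|\theta_d|_2)$. Testing the differences of \eqref{s1} and \eqref{s4} by $\vr_d$ and $\chi_d$, we get
\[
\ddt\big(|\vr_d|_2^2+|\chi_d|_2^2\big)\le Cy\,(y+|\theta_d|_2).
\]
Put $E=\vr e$, $\langle B\theta,\phi\rangle=\int_\Omega(\kappa\nabla\theta\cdot\nabla\phi+\theta\phi)+h\int_{\partial\Omega}\theta\phi$, and $\|E\|_*^2=\langle E,B^{-1}E\rangle$. We have $\theta_dE_d\ge c\theta_d^2-C(\vr_d^2+\chi_d^2)$. Testing the difference of \eqref{ene} by $B^{-1}E_d$ thus gives
\[
\ddt\|E_d\|_*^2+c|\theta_d|_2^2\le Cy^2+C(y+|\theta_d|_2)\|E_d\|_*.
\]
Uniqueness follows from Gronwall's lemma.
\end{proof}

From now on we suppose that the maximal existence time $T$ is finite. The positive constants $C,c,C_0,C_1,\dots$ may depend on the data and on $T$, but not on $t<T$ or on any radius.

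\subsection{The velocity potential}

Integration of \eqref{ene} bounds $|\vr\theta|_1+|w|_1+h\int_0^t\int_{\partial\Omega}\theta$. By \eqref{hypw}, $|\bar p|\le C$ and $\dive\bv=(p-\bar p)/\nu\ge-C$. Hence $\vr\le C$, and $p_e$, its first derivatives, and $w_\chi$ are bounded. By \eqref{s4}, $|D_t\chi|\le C(1+\vr\theta)$. The mechanical terms in \eqref{s3} can be written as
\[
\bS:\nabla\bv-\beta\vr\theta\dive\bv=2\mu Q+(p_e-\bar p)\dive\bv,
\]
where, with summation over repeated indices,
\begin{equation}\label{Q}
Q=Q(\psi):=|\nabla^2\psi|^2-(\Delta\psi)^2=\Delta|\nabla\psi|^2-\partial_i\partial_j(\partial_i\psi\,\partial_j\psi).
\end{equation}

We rename $c_0\vr/\kappa$ as $\vr$, $\beta\kappa\theta/(c_0\nu)$ as $\theta$ (and likewise $\theta_\Gamma$), and $2h/\kappa$ as $h$. Let $\delta_\Gamma$ be the surface measure on the union $\Gamma\subset\tor$ of the reflection planes, and put $m=2\mu\beta/(c_0\nu)$ and $V=1/\vr$. Then, on $\tor$,
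\begin{gather}
\dive\bv=-\Delta\psi=\vr\theta+b,\qquad D_tV=\theta+bV,\qquad |b|\le C_0,\label{mass}\\
\vr D_t\theta-\Delta\theta=mQ+F-h(\theta-\theta_\Gamma)\delta_\Gamma,\qquad |F|\le CP.\label{heat}
\end{gather}
Here $C_0\ge1$, and $P:=\vr\theta+C_0$ satisfies
\[
|\Delta\psi|\le P\le2C_0-\Delta\psi,\qquad P\le C(1+\theta),\qquad |P|_1\le C.
\]

We compute $\nu^{-1}(p_t+\dive(p\bv))$ in two ways, from $p/\nu=\vr\theta+p_e/\nu$ and from \eqref{pot}. Using $\dive(\Delta\psi\nabla\psi)=\frac12\Delta|\nabla\psi|^2-Q$, we find
\[
-\Delta\big(\psi_t-\tfrac12|\nabla\psi|^2+\theta\big)=(1+m)Q+F_1-h(\theta-\theta_\Gamma)\delta_\Gamma-\bar p_t/\nu,\qquad |F_1|\le CP.
\]
Let $G\ge1$ be a Green function of $\tor$, so that $G(y)$ is comparable to the inverse distance from $y$ to $0$. Put
\[
H=G*Q,\qquad \Sigma=G*(h\theta\delta_\Gamma)\ge0,\qquad \omega(t)=\osc_\tor\psi(\cdot,t).
\]
Note that $G*P\le C(1+\omega)$. We are free to add a function of time to $\psi$. We choose it so that
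\begin{equation}\label{E}
\psi_t+\theta+\Sigma=\tfrac12|\nabla\psi|^2+(1+m)H+\Phi,\qquad |\Phi|\le C(1+\omega),
\end{equation}
where $\Phi=G*(F_1+h\theta_\Gamma\delta_\Gamma)$. On compact subintervals of $[0,T)$, $\psi$ belongs to $L^\infty(W^{3,6})\cap W^{1,6}(W^{2,6})$. Thus, for a.e. $t$, the mapping $t\mapsto\psi(\cdot,t)\in C^1(\tor)$ is differentiable and \eqref{E} holds for all $x$. Along every trajectory,
\begin{equation}\label{EX}
D_t\psi+\theta+\Sigma+\tfrac12|\nabla\psi|^2=(1+m)H+\Phi.
\end{equation}

The nonlocal term $H$ has a sign, up to lower order terms, where $\psi$ is touched from above. Fix $r_0=\min\{1,l_1,l_2,l_3\}/20$. Omitting the time variable, we put
\begin{gather*}
u_x(y)=\psi(x)+\nabla\psi(x)\cdot y-\psi(x+y)+\frac{C_0}6|y|^2,\\
\DD(x)=\int_{|y|<r_0}\frac{(y\cdot\nabla u_x-u_x)^2}{|y|^5}\dd y.
\end{gather*}
Note that $0\le\Delta u_x\le2P(x+\cdot)$.

\begin{lemma}\label{key}
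Let $A\ge0$, and let $\psi(x+y)\le\psi(x)+\nabla\psi(x)\cdot y+A|y|^2$ for all $y\in\real^3$. Then $|\nabla\psi(x)|^2\le4A\omega$, and
\[
4\pi H(x)\le-3\DD(x)+C(1+A)(1+\omega).
\]
\end{lemma}

\begin{proof}
The first claim follows by minimizing the right hand side of the hypothesis over $y$. Write $u=u_x$ and $r=|y|$. Since $|\nabla\psi|_2^2\le C\omega$, the integrals of $|\nabla u|^2$ and $\Delta u/r$ over $\{r<2r_0\}$ are at most $C(1+A)(1+\omega)$ and $C(1+\omega)$, respectively.

Let $\zeta(r)$ be smooth and nonincreasing, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. The function $G-\zeta/(4\pi r)$ is smooth, and $Q(\psi)(x+\cdot)\le Q(u)+\frac43C_0\Delta u$. We integrate by parts according to \eqref{Q} and obtain
\[
4\pi H(x)\le\int\zeta\,\frac{|\nabla u|^2-3u_r^2}{r^3}\dd y+C(1+A)(1+\omega).
\]
No terms arise at the origin, because $|u|+r|\nabla u|=O(r^2)$. Next we use the identities
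\begin{align*}
\int\zeta\frac{|\nabla u|^2}{r^3}\dd y&=\int\Big(-\zeta\frac{u\Delta u}{r^3}+3\zeta\frac{uu_r}{r^4}-\zeta'\frac{uu_r}{r^3}\Big)\dd y,\\
3\frac{uu_r}{r^4}-3\frac{u_r^2}{r^3}&=-3\frac{(ru_r-u)^2}{r^5}-\frac3{2r^2}\Big(\frac{u^2}{r^2}\Big)_r.
\end{align*}
They give
\begin{align*}
\int\zeta\frac{|\nabla u|^2-3u_r^2}{r^3}\dd y={}&-\int\zeta\frac{u\Delta u}{r^3}\dd y-3\int\zeta\frac{(ru_r-u)^2}{r^5}\dd y\\
&+\int\zeta'\Big(\frac{3u^2}{2r^4}-\frac{uu_r}{r^3}\Big)\dd y.
\end{align*}
Since $u\ge-Ar^2$ and $\Delta u\ge0$, the first term on the right is at most $CA(1+\omega)$. The second is at most $-3\DD(x)$. Since $\zeta'\le0$, the third is at most $\frac16\int|\zeta'|u_r^2r^{-2}\dd y\le C(1+A)(1+\omega)$.
\end{proof}

\begin{proposition}\label{bound}
The function $\psi$ is bounded on $\tor\times[0,T)$.
\end{proposition}

\begin{proof}
From $\psi-\bar\psi=G*(-\Delta\psi)$ we get $\psi-\bar\psi\ge-C$, $|\psi-\bar\psi|_1\le C$, and $\omega\le C|P|_2$. Moreover,
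\[
|H|_2\le C|\nabla\psi|_4^2\le C|P|_{12/7}^2\le C|P|_2^{5/3}.
\]
We test \eqref{E} by $-\Delta\psi$. By \eqref{Q}, $\int H(-\Delta\psi)=\frac32\int\Delta\psi|\nabla\psi|^2$. The cubic terms therefore add up to $(1+\frac32m)\int\Delta\psi|\nabla\psi|^2\le C\omega$, and we obtain
\begin{equation}\label{b1}
\ddt|\nabla\psi|_2^2+c|P|_2^2\le C\Big(1+|\theta|_1+h\int_\Gamma\theta\Big).
\end{equation}
Integrating \eqref{E}, and integrating \eqref{EX} against $\vr$, we find
\[
\ddt\int\psi\le-|\theta|_1+C|P|_2,\qquad \ddt\int\vr\psi\ge-C\Big(|P|_2^{5/3}+h\int_\Gamma\theta\Big).
\]
The mass $\int\vr$ is constant and $|\int\vr(\psi-\bar\psi)|\le C$. Hence both $-\bar\psi(t)$ and $\int_0^t|\theta|_1$ are at most $C+C\int_0^t|P|_2^{5/3}$. Now \eqref{b1} yields $\int_0^T|P|_2^2\le C$, so that $\psi\ge-C$ and $\int_0^T\omega\le C$. Finally, Lemma \ref{key} with $A=0$ and \eqref{E} give $\ddt\max\psi\le C(1+\omega)$ a.e.
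\end{proof}

In particular, $\Phi$ is bounded. For a.e. $t$, and for all $x,A$ as in Lemma \ref{key}, we now have
\begin{equation}\label{touch}
\psi_t(x)+\Sigma(x)+c\,\DD(x)\le C_1(1+A).
\end{equation}

\subsection{Estimates at a fixed scale}

All radii below are assumed to be sufficiently small, and $B_r(x)$ denotes a ball. Let $[\phi]_s$ be the convolution of $\phi$ with a smooth nonnegative radial kernel of unit mass, supported in $B_s(0)$ and comparable to $s^{-3}$ on $B_{s/2}(0)$. By Newton's theorem,
\begin{equation}\label{moll}
\phi-[\phi]_s=k_s*(-\Delta\phi),\qquad 0\le k_s(y)\le\frac C{|y|},\qquad |\nabla k_s(y)|\le\frac C{|y|^2},
\end{equation}
where $k_s$ is supported in $B_s(0)$. In particular, $\psi\ge[\psi]_s-Cs^2$.

\begin{lemma}\label{hardy}
Let $\osc_{B_{2r}(x)}\psi(\cdot,t)\le\e$ and $r^2\le\e$. Then, for all $U\in W^{1,2}_0(B_{2r}(x))$,
\[
\int_{B_r(x)}\frac{P(y)}{|x-y|}\dd y\le C\e,\qquad \int\Big(\frac P\e+\frac{|\nabla\psi|^2}{\e^2}\Big)U^2\le C\int|\nabla U|^2.
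\]
\end{lemma}

\begin{proof}
For the first inequality, test $P\le2C_0-\Delta\psi$ by a cutoff multiple of $1/|x-y|$. For the second, test the same inequality by $U^2$, and test $-\Delta\psi$ by $(\psi-\psi(x))U^2$. This gives
\begin{align*}
\int PU^2&\le2|U\nabla\psi|_2|\nabla U|_2+Cr^2|\nabla U|_2^2,\\
|U\nabla\psi|_2^2&\le\e\int PU^2+2\e|U\nabla\psi|_2|\nabla U|_2,
\end{align*}
and the assertion follows.
\end{proof}

By Proposition \ref{bound}, the lemma always applies with $\e=C$. Together with \eqref{Q}, it gives
\begin{equation}\label{morrey}
\int_{B_r}\big(P+|\nabla\psi|^2\big)\le Cr,\qquad |[H]_s(x)|\le C\int_\tor\frac{|\nabla\psi(y)|^2}{(s+|x-y|)^3}\dd y\le\frac C{s^2}.
\end{equation}
Mollifying \eqref{E}, we deduce, for every interval $J\subset[0,T)$ with $|J|\le r^2$, that
\begin{equation}\label{slow}
\partial_t[\psi]_s+[\theta]_s\le\frac C{s^2},\qquad \int_J\int_{B_r}\theta\le Cr^3.
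\end{equation}

\begin{lemma}\label{higher}
There exists $a\in(0,1/2]$ such that, whenever $|J|\le r^2$,
\[
\int_J\int_{B_r}\big(|\nabla\psi|^2+|H|\big)^{1+a}\le Cr^{3-2a}.
\]
\end{lemma}

\begin{proof}
Put $\vartheta=\theta+r^{-2}$ and $Z=\vartheta^{a/2}$, and let $\zeta$ be a cutoff function between $B_r$ and $B_{2r}$. We have $P\le C\vartheta$ and $mQ+F\ge-CP\vartheta$. Testing \eqref{heat} by $a\vartheta^{a-1}\zeta^2$, we get
\begin{align*}
\frac{4(1-a)}a\int\zeta^2|\nabla Z|^2\le{}&\ddt\int\vr Z^2\zeta^2+C\int_{B_{2r}}Z^2\Big(\frac1{r^2}+\frac{|\bv|}r\Big)\\
&+Ca\int PZ^2\zeta^2+ah\int_\Gamma Z^2\zeta^2.
\end{align*}
By Lemma \ref{hardy} and the trace inequality, the last two terms are at most $Ca|\nabla(Z\zeta)|_2^2$. For small $a$, they are absorbed by the left hand side and the second term on the right. Furthermore,
\[
\vr Z^2\le Cr^{2-2a}(P+r^{-2}),\qquad Z^2(r^{-2}+|\bv|/r)\le Cr^{-2a}(\vartheta+|\bv|^2).
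\]
Hence \eqref{morrey} and \eqref{slow} give $\int_J|\nabla(Z\zeta)|_2^2\le Cr^{3-2a}$. By Lemma \ref{hardy} again,
\[
\int_J\int_{B_r}P^{1+a}\le Cr^{3-2a}.
\]

Let $\mathcal M$ be the maximal function of $P$ restricted to $B_{3r}$. By \eqref{moll}, we have $|\nabla\psi|\le C/s+Cs\mathcal M$ in $B_{2r}$ for all $s\le r$. Thus $|\nabla\psi|^2\le C(r^{-2}+\mathcal M)$, and the maximal theorem gives the bound for $\nabla\psi$ on $B_{2r}$. By \eqref{Q}, $H$ is a singular integral of $\nabla\psi\otimes\nabla\psi$. The contribution from $B_{2r}$ is bounded by the Calder\'on--Zygmund theorem. The remaining one is at most $Cr^{-2}$ in $B_r$, by \eqref{morrey}.
\end{proof}

\subsection{A monotonicity formula}

Fix a point $x_0$, put $N=C_1+1$, and define
\begin{equation}\label{Psi}
\Psi(t)=\max\Big\{\int\psi(x,t)\dd\mm(x):\ \int|x-x_0|^2\dd\mm(x)\le N(T-t)\Big\},
\end{equation}
where $\mm$ runs over the probability measures on $\real^3$. The maximum exists by tightness. The substitution $x=x_0+\sqrt{T-t}\,z$ makes the constraint independent of $t$, and shows that $\Psi$ is locally Lipschitz in $[0,T)$. We put
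\[
g=N-\Psi'.
\]
From now on, balls without a specified center are centered at $x_0$.

\begin{proposition}\label{mono}
We have $g\ge1$ and $g\in L^1(0,T)$, and
\[
\ell:=\lim_{t\to T}\Psi(t)\ \ge\limsup_{(x,t)\to(x_0,T)}\psi(x,t).
\]
If $T-s^2\le t'\le t\le t''<T$, with $t',t''$ outside a fixed null set, then
\begin{gather}
\sup_{B_s}|\psi(\cdot,t)-\Psi(t')|\le C\Big(\int_{t'}^{t''}g+\frac{t''-t'}{s^2}+\big(s^2g(t')\big)^{1/3}+\big(s^2g(t'')\big)^{1/3}\Big),\label{osc}\\
\int_{B_{2s}}\Sigma(x,t')\dd x\le Cs^3g(t').\label{sig}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Monotonicity.} The maximum in \eqref{Psi} is a concave nondecreasing function of the right hand side of the constraint. Let $A=A(t)\ge0$ be a supergradient of this function at $N(T-t)$. Comparison with Dirac measures shows that
\begin{equation}\label{env}
\psi(y,t)\le\Psi(t)+A\big(|y-x_0|^2-N(T-t)\big)\qquad\forall y\in\real^3.
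\end{equation}
We integrate \eqref{env} against an optimal $\mm$. It follows that equality holds $\mm$-a.e., and that $A\int|x-x_0|^2\dd\mm=AN(T-t)$. At the points of equality, $\nabla\psi=2A(x-x_0)$ and \eqref{touch} applies. Differentiating with $\mm$ kept fixed in the variable $z$, we obtain for a.e. $t$ that
\[
\Psi'=\int\Big(\psi_t-\frac{(x-x_0)\cdot\nabla\psi}{2(T-t)}\Big)\dd\mm=\int\psi_t\dd\mm-NA.
\]
Thus $g\ge1+A+\int(\Sigma+c\DD)\dd\mm$. Since $\Psi$ is bounded, $g$ is integrable and $\ell$ exists. By Chebyshev's inequality, there is a point $x(t)$ of equality in \eqref{env} such that
\begin{equation}\label{xt}
|x(t)-x_0|^2\le2N(T-t),\qquad \Sigma(x(t),t)+\DD(x(t),t)\le Cg(t).
\end{equation}
As $\int_{B_{2s}}G(x-y)\dd x\le Cs^3G(x(t')-y)$ for all $y$, this proves \eqref{sig}.

\emph{Upper bound.} Fix $A=A(t')$. By \eqref{touch}, the maximum over $y$ of $\psi(y,t)-A|y-x_0|^2$ grows at a rate of at most $C_1(1+A)$. Together with \eqref{env} at time $t'$, this gives
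\[
\psi(y,t)\le\Psi(t')+A(t')|y-x_0|^2+C_1(T-t')\qquad\text{for }t'\le t<T.
\]
The inequality for $\ell$ follows. So does the upper bound in \eqref{osc}, since \eqref{osc} is trivial unless $s^2g(t')$ and $s^2g(t'')$ are at most $1$.

\emph{Lower bound.} We work at time $t''$, with $x=x(t'')$ and $\e=(s^2g)^{1/3}\le1$. Let $\tilde u(r)$ be the mean of $u_x$ over the sphere $|y|=r$. This function is bounded and nondecreasing. For $r<R\le r_0$, the Cauchy--Schwarz inequality gives
\[
\frac{\tilde u(r)}r\le\frac{\tilde u(R)}R+C\sqrt{\DD(x)\log(R/r)}.
\]
We take $r=(2+\sqrt{2N})s$ and $R=r/\e\le Cs^{1/3}$. By \eqref{xt},
\[
\tilde u(r)\le C\e+C\e^{3/2}\sqrt{\log(1/\e)}\le C\e.
\]
The function $W(y)=\Psi(t'')+A|y-x_0|^2-\psi(y,t'')$ is nonnegative, and $W(x)=AN(T-t'')$. Its mean over $B_r(x)\supset B_{2s}$ is therefore at most $CAs^2+\tilde u(r)\le C\e$. Hence $[\psi]_s(\cdot,t'')\ge\Psi(t'')-C\e$ in $B_s$. By \eqref{moll} and \eqref{slow}, we have in $B_s$
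\[
\psi(\cdot,t)\ge[\psi]_s(\cdot,t)-Cs^2\ge\Psi(t'')-C\e-C(t''-t)s^{-2}.
\]
It remains to note that $|\Psi'|\le Cg$.
\end{proof}

\subsection{Regions of small oscillation}

The next result controls the specific volume where $\psi$ is nearly constant. It is essential that $\e_0$ and the constants do not depend on $K$.

\begin{proposition}\label{small}
There exists $\e_0>0$ with the following property. Let $J=[t_0,t_1]\subset[0,T)$ with $|J|\le r^2\le\e\le\e_0$, and let $K\ge2$. Assume that
\[
\osc_{B_{10r}}\psi(\cdot,t)\le\e\quad\text{for }t\in J,\qquad V(\cdot,t_0)\le K\quad\text{in }B_{3r}.
\]
Put $J'=J\cap[t_0+r^2/2,T)$. Then:
\begin{itemize}
\item[\rm(i)] A trajectory which meets $B_{3r}$ during $J$ has length at most $r/16$ over $J$.
\item[\rm(ii)] $\int_{B_{2r}}V\le CKr^3$ for $t\in J$.
\item[\rm(iii)] $\int_{B_r}\vr\theta^2\le CK^2/r$ for $t\in J'$.
\item[\rm(iv)] Along a trajectory contained in $B_{r/2}$, and for $t'\le t$ in $J'$,
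\[
V(X(t),t)\le{\rm e}^{C_0r^2}\big(V(X(t'),t')+CK^{C\sqrt\e}\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: potential estimates.} For $x\in B_{4r}$ and $k\ge0$, put
\[
r_k=2^{-k}r,\qquad P_k=\fint_{B_{r_k}(x)}P,\qquad \Lambda_k=r^{-2}+P_0+\dots+P_k.
\]
By Lemma \ref{hardy}, $P_k\le C\e r_k^{-2}$. We claim that
\begin{equation}\label{hed}
\fint_{B_{r_k}(x)}|\nabla\psi|^2\le C\e\Lambda_k.
\end{equation}
For $k=0$ this follows from Lemma \ref{hardy}. For $k\ge1$, let $l$ be the largest index in $\{0,\dots,k-1\}$ with $r_l^2\Lambda_k\ge\e$. In $B_{r_l}(x)$, we split $\psi$ into the Newtonian potentials of the restrictions of $-\Delta\psi$ to $B_{r_{k-1}}(x)$ and to $B_{r_l}(x)\setminus B_{r_{k-1}}(x)$, and a harmonic remainder. By Lemma \ref{hardy}, all three parts have oscillation at most $C\e$.

The first part has Dirichlet integral at most $C\e r_k^3P_{k-1}$. The second is absent if $l=k-1$. Otherwise $r_l^2\Lambda_k<4\e$, and its gradient in $B_{r_k}(x)$ is at most $Cr_l\Lambda_k\le C\sqrt{\e\Lambda_k}$. The gradient of the third is at most $C\e/r_l\le C\sqrt{\e\Lambda_k}$ there. This proves \eqref{hed}.

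From \eqref{morrey}, \eqref{hed}, and \eqref{moll} we obtain, at the point $x$,
\begin{gather}
|[H]_{r_k}|\le Cr^{-2}+C\e\sum_{i\le k}\Lambda_i,\label{Hk}\\
|\nabla[\psi]_{r_k}|\le C\min\Big\{\frac\e{r_k},\sqrt{\e\Lambda_k}\Big\},\qquad |\nabla\psi-\nabla[\psi]_{r_k}|\le C\sum_{l\ge k}r_lP_l.\label{vk}
\end{gather}

\emph{Step 2: proof of} (i). Consider a trajectory $X$ on a subinterval of $J$ during which it stays in $B_{4r}$. Let $Y_k$ be the time integral of $P_k$ with $x=X(t)$. We differentiate $[\psi]_{r_k}(X(t),t)$ by means of \eqref{E}, and use \eqref{hed}--\eqref{vk}, $\Sigma\ge0$, and $P_{k+1}\le C(1+[\theta]_{r_k})$. This gives $Y_0\le C$ and
\[
Y_{k+1}\le C+C\e\sum_{i\le k}\Big(1+\sum_{l\le i}Y_l\Big)+C\e\sum_{l\ge k}2^{k-l}Y_l.
\]
For $0<\delta\le1/2$, the number $Y=\sup_k2^{-\delta k}Y_k$ is finite because $t_1<T$. It satisfies $Y\le C+C\e\delta^{-2}(1+Y)$. We choose $\delta=C_2\sqrt\e$ with $C_2$ large, and take $\e_0$ small. Then
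\begin{equation}\label{Yk}
Y_k+\int|[H]_{r_k}(X(t),t)|\dd t\le C2^{\delta k}.
\end{equation}
Consequently, $Y_k\le C\min\{2^{k/2},\e4^k\}\le C\e^{1/4}2^{7k/8}$. By \eqref{vk} with $k=0$, the length of the trajectory is at most $C\e r+C\sum_kr_kY_k\le C\e^{1/4}r$. For small $\e_0$, a continuity argument yields (i).

\emph{Step 3: proof of} (ii). Let $\mathcal O(\cdot)$ be the family of sets transported by the flow which equals $B_{2r}$ at a given time of $J$. By (i), it stays in $B_{3r}$. By \eqref{mass}, $\ddt\int_{\mathcal O}V=2\int_{\mathcal O}(\theta+bV)$. Now (ii) follows from \eqref{slow}.

\emph{Step 4: proof of} (iii). Let $0\le\xi\le1$ be a smooth function equal to $1$ on $B_r\times J'$, vanishing outside $B_{3r/2}$ and at $t=t_0$, with $|\nabla\xi|^2+|\nabla^2\xi|+|\xi_t|\le Cr^{-2}$. Put $U=\xi^6\theta$. Testing \eqref{heat} by $\xi^6U$, we get
\begin{equation}\label{en}
\frac12\ddt\int\vr U^2+|\nabla U|_2^2\le\frac C{r^2}|\xi^5\theta|_2^2+|U\nabla\psi|_2^2+m\int Q\xi^6U+C.
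\end{equation}
By Lemma \ref{hardy}, $|U\nabla\psi|_2^2\le C\e^2|\nabla U|_2^2$. Put $y_1=|\xi^2\nabla\psi|_6^2$ and $y_2=|\xi^4\nabla^2\psi|_3$. An integration by parts in $\int\xi^{12}|\nabla\psi|^6$, and the Calder\'on--Zygmund estimate for $\xi^4(\psi-\psi(x_0))$, give
\[
y_1\le Cy_2+C/r,\qquad y_2\le C|\xi^4P|_3+C\sqrt{y_1/r}+C/r.
\]
Hence, by Lemma \ref{hardy},
\[
y_1y_2^2\le C|\xi^4P|_3^3+Cr^{-3}\le C\int PU^2+Cr^{-3}\le C\e|\nabla U|_2^2+Cr^{-3}.
\]
Since $Q=\dive(\nabla^2\psi\nabla\psi-\Delta\psi\nabla\psi)$, we have
\begin{align*}
m\int Q\xi^6U&\le C\sqrt{y_1}\,y_2\big(|\nabla U|_2+r^{-1}|\xi^5\theta|_2\big)\\
&\le\big(\tfrac14+C\e\big)|\nabla U|_2^2+Cr^{-2}|\xi^5\theta|_2^2+Cr^{-3}.
\end{align*}
Finally, $\theta\le PV$, so (ii) and \eqref{morrey} give $(\int_{B_{2r}}\theta^{1/2})^2\le CKr^4$. By the inequalities of H\"older, Sobolev, and Young,
\[
\frac C{r^2}|\xi^5\theta|_2^2\le\frac C{r^2}|U|_6^{18/11}\Big(\int_{B_{2r}}\theta^{1/2}\Big)^{8/11}\le\frac14|\nabla U|_2^2+\frac{CK^2}{r^3}.
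\]
For small $\e_0$, integration of \eqref{en} now gives
\begin{equation}\label{L6}
\sup_J\int\vr U^2+\int_J|U|_6^2\dd t\le CK^2/r,
\end{equation}
which contains (iii).

\emph{Step 5: proof of} (iv). By \eqref{L6} and interior elliptic estimates,
\[
\int_{J'}\|\nabla^2\psi\|_{L^6(B_{3r/4})}^2\dd t\le CK^2/r.
\]
Since $-\Delta H=Q$, formula \eqref{moll} and H\"older's inequality give
\[
|H-[H]_{r_k}|\le Cr_k\|\nabla^2\psi\|^2_{L^6(B_{3r/4})}\quad\text{in }B_{r/2},\ k\ge2.
\]
We choose $k$ with $K^2\le2^k<2K^2$. Then \eqref{Yk} implies $\int_{J'}|H(X(t),t)|\dd t\le CK^{2\delta}$. By \eqref{EX}, the same bound holds for $\int_{J'}\theta(X(t),t)\dd t$, and (iv) follows from \eqref{mass}.
\end{proof}

\subsection{Continuity of the potential}

\begin{proposition}\label{cont}
For every $x_0$, we have $\psi(x,t)\to\ell$ as $(x,t)\to(x_0,T)$.
\end{proposition}

\begin{proof}
In this proof, constants may also depend on $x_0$. For large $j$, put $R_j=4^{-j}$ and $t_j=T-R_j^2$.

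\emph{Step 1: growth of the specific volume.} The numbers $\eta_j=\int_{t_{j-1}}^{t_{j+3}}g$ are summable, and $\eta_j\ge R_j^2$. We choose $t'\in(t_{j-1},t_j)$ and $t''\in(t_{j+2},t_{j+3})$ at which $R_j^2g\le C\eta_j$, and apply \eqref{osc} with $s=\eta_j^{-1/8}R_j\le R_j^{3/4}$. For $j\ge j_0$, we obtain
\[
\osc_{B_{10R_j}}\psi(\cdot,t)\le\e_j:=C\eta_j^{1/4}\le\e_0\qquad\text{for }t\in[t_j,t_{j+2}].
\]
Let $K_j$ be the smallest number, not less than $2$, which bounds $V(\cdot,t_i)$ in $B_{3R_i}$ for all $j_0\le i\le j$. We apply Proposition \ref{small} with $r=R_j$ and $J=[t_j,t_{j+2}]$. By (i), a trajectory which ends in $B_{3R_{j+2}}$ stays in $B_{R_{j+1}}$. By (iv),
\[
K_{j+2}\le{\rm e}^{C_0R_j^2}\big(K_{j+1}+CK_j^{\delta_j}\big),\qquad \delta_j=C\sqrt{\e_j},\qquad \sum_j\delta_j^8<\infty.
\]
The product of the exponential factors converges, and $\delta_j\le1/4$ for large $j$. This first gives $K_j\le Cj^2$, so that $K_j^{\delta_j}\le Cj^{2\delta_j}$. If $\delta_j\log j\le1$, the last quantity is bounded. Otherwise it is at most $Cj^{1/2}(\delta_j\log j)^8\le Cj\delta_j^8$. Summing up, we conclude that
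\begin{equation}\label{Kj}
K_j\le Cj.
\end{equation}

\emph{Step 2: a lower bound for the dissipation.} Let $\ell_-$ be the lower limit of $\psi$ at $(x_0,T)$. By Proposition \ref{mono}, it suffices to exclude the case $\ell_-<\ell$. We claim that in this case there is $\sigma>0$ such that, for all large $j$,
\begin{equation}\label{claim}
g\ge\sigma R_j^{-2}\quad\text{a.e. in }(T-\tau_j,T),\qquad \tau_j:=\sigma R_j^2/j.
\end{equation}
Below, $\sigma$ is small, $j$ is large in dependence on $\sigma$, and the constants depend on neither of them. Write $r=R_j$. Suppose that $r^2g(t'')<\sigma$ for some $t''\in(T-\tau_j,T)$ outside the exceptional null set. With $t'$ as in Step 1 and $s=\sigma^{-1/8}r$, inequality \eqref{osc} yields
\[
|\psi-\ell|\le C\sigma^{1/4}\qquad\text{in }B_{10r}\times[t_j,t''].
\]
By \eqref{Kj} and Proposition \ref{small}(ii), $\int_{B_r}V(\cdot,t'')\le Cjr^3$. By \eqref{morrey}, \eqref{sig}, and Lemma \ref{higher} with H\"older's inequality,
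\[
\int_{t''}^T\int_{B_{2r}}\Xi\le C\sigma^{a/2}r^3,\qquad \Xi:=jP+|\nabla\psi|^2+|H|+\Sigma.
\]

We follow the trajectories which start in $B_r$ at time $t''$, until they leave $B_{2r}$. Since $\dive\bv\ge-C_0$, the flow has Jacobian at least $1/2$. By Chebyshev's inequality, for a set of starting points of measure at least $|B_r|/2$, we have
\[
V(X(t''),t'')\le Cj,\qquad \int\Xi(X(t),t)\dd t\le C\sigma^{a/2}.
\]
These trajectories have length at most $(C\sigma^{a/2}\tau_j)^{1/2}<r$, so they never leave $B_{2r}$. Since $D_t\log V\le P$, we have $V\le Cj$ along them, and hence $\theta\le CjP\le C\Xi$. Now \eqref{EX} gives
\[
\psi(X(t),t)\ge\ell-C\sigma^{a/2}\ge\tfrac12(\ell+\ell_-)\qquad\text{for }t''\le t<T,
\]
provided that $\sigma$ is small enough.

At each such time, these trajectories fill a subset of $B_{2r}$ of measure at least $|B_r|/4$. In the rest of $B_{4r}$ we have $\psi\ge\ell_--o(1)$ as $j\to\infty$. Therefore,
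\[
[\psi]_{4r}(x_0,t)\ge\ell_-+c(\ell-\ell_-)-o(1)\qquad\text{for }t''\le t<T.
\]
On the other hand, $[\psi]_{4r}\le\psi+Cr^2$, and $[\psi]_{4r}$ is Lipschitz in $x$ uniformly in $t$. Following a sequence which realizes $\ell_-$, we get
\[
\liminf_{t\to T}[\psi]_{4r}(x_0,t)\le\ell_-+Cr^2.
\]
For large $j$ this is a contradiction, and \eqref{claim} is proved.

\emph{Step 3: conclusion.} The intervals $(T-\tau_j,T-\tau_{j+1})$ are disjoint and have length at least $\tau_j/2$. By \eqref{claim}, the integral of $g$ over the $j$-th interval is at least $\sigma^2/(2j)$. This contradicts $g\in L^1(0,T)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{cont}, every point $x_0$ has a radius $r$ for which Proposition \ref{small} applies with $\e=\e_0$, $t_0=T-r^2$, and any $t_1<T$. Finitely many of the balls $B_{r/4}(x_0)$ cover $\tor$. By (i), (iii), and (iv),
\[
c\le\vr\le C,\qquad |\theta|_2\le C\qquad\text{for all }t<T.
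\]
It remains to bound the norms which appear in Lemma \ref{local}. Testing \eqref{heat} by $\theta^{11}$ and using $|\nabla^2\psi|_{13}\le C|P|_{13}$, we get
\[
\ddt\int\vr\theta^{12}+c|\nabla\theta^6|_2^2\le C\big(1+|\theta|_{13}^{13}\big)\le C\big(1+|\theta|_2|\theta^6|_4^2\big).
\]
Interpolation and Gronwall's lemma give $|\theta|_{12}\le C$. Thus $\bv$ is bounded, and the right hand side of \eqref{s3} is bounded in $L^6(\Omega)$. Testing \eqref{s3} by $\theta_t$, we find $\theta_t,\Delta\theta\in L^2(\Omega_T)$. Hence $\theta\in L^2(0,T;C^{1/2}(\bar\Omega))$.

In particular, $|\Delta\psi|_\infty$ is integrable over $(0,T)$, so that $\bv$ is log-Lipschitz with an integrable modulus. The flow and its inverse are then H\"older continuous, uniformly in $t<T$. For two trajectories $X_1,X_2$, the quantity
\[
y=|\vr(X_1)-\vr(X_2)|+|\chi(X_1)-\chi(X_2)|
\]
satisfies, by \eqref{s1}, \eqref{s4}, \eqref{pot}, and the monotonicity of $\partial I$,
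\begin{equation}\label{ode}
\dot y\le C(1+|\theta|_\infty)\,y+C|\theta(X_1)-\theta(X_2)|.
\end{equation}
Therefore $\vr$ and $\chi$ are H\"older continuous in $x$, uniformly in $t$. Since $|D_t\vr|_\infty\in L^2(0,T)$, the density is uniformly continuous in $\Omega_T$.

Now (L) bounds $\theta$ in $W^{2,1}_6(\Omega_T)$ and in $C([0,T];W^{5/3,6})$, and $\nabla\theta$ in $L^\infty$. The pressure is H\"older continuous in $x$, so $\nabla\bv$ is bounded and the flow is bi-Lipschitz. Using \eqref{ode} once more, we see that $\nabla\vr$ and $\nabla\chi$ are bounded. Finally, \eqref{ent} gives $\vr D_t\theta-\Delta\theta\ge-C\vr\theta$ in $\Omega_T$. By the comparison principle, $\theta\ge c\,{\rm e}^{-Ct}$.

Lemma \ref{local} now extends the solution beyond $T$, contrary to the choice of $T$. The solution is thus global, and it is unique by the same lemma. This completes the proof of Theorem \ref{main}.\qed

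\end{document}
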